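# Exact Entanglement Scaling in Lifshitz-type Scalar Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling of the entanglement and Rényi entropies in the vacuum of the massless Lifshitz scalar on a lattice with Dirichlet walls. In (1+1)-dimensions we obtain the entropy of an interval of length $\ell$, up to a bounded remainder, for every real dynamical exponent $z>0$ and every Rényi index. Each endpoint contributes $\log\ell$ times $z^2/8$ plus an explicit periodic function of $z$. For $\ell\ll z$ we derive a volume law, with a logarithmic factor, and find its coefficient. In $d\ge2$ spatial dimensions we prove an area law for every integer $z$. We compute its coefficient for a cube and show that it grows like $z^2$. These results rule out the proposed scaling $\ell^{\,d-1/z}$, as well as laws linear in $z$ for large intervals.

## 1 Introduction

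Entanglement entropy (EE) is a standard probe of quantum critical points, because its growth with the size of a region carries universal information. The classic example is the law $S=\frac c3\log\ell$ of two-dimensional conformal field theory [6]. Many critical points are instead invariant under the Lifshitz scaling

$$t\to\lambda^z t,\qquad \vec x\to\lambda\vec x .\tag{1.1}$$

The simplest theory of this kind is a free scalar with dispersion $|k|^z$. Even here there is no agreement on how the EE depends on $z$.

Mohammadi Mozaffar and Mollabashi [1] studied this theory numerically. They found a volume law for small regions at large $z$, and proposed that the leading term in $d$ spatial dimensions is

$$S\propto \ell^{\,d-1/z},\tag{1.2}$$

with $\ell$ in lattice units. He, Magán and Vandoren [2] doubted (1.2) and argued from cMERA for $\frac z3\log(\ell/z)$ in $d=1$ (see also [3]). Basak et al. [4] obtained $\frac{z-1}{2}\log\ell$ for Rokhsar–Kivelson states, which they distinguish from the Fock vacuum. Recent studies of the lattice vacuum are numerical [5].

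Exact results exist in special cases. The EE is known for $z=1$ [6] and $z=2$ [7]. For even $z$, a logarithmic law with a computable coefficient was announced in a conference abstract [8]. For integer $z$, Unanyan and Fleischhauer [9] used Toeplitz determinants to bound the EE of half of a ring from below by $\frac{z^2}{4}\log N$. The quantity they computed equals the second Rényi entropy. For $z<1$, Nezhadhaghighi and Rajabpour [10] treated that quantity by the Fisher–Hartwig theorem and fitted the entanglement spectrum numerically. In higher dimensions, area law bounds are known for gapped harmonic lattices and for critical ones whose correlations decay fast enough [11]. The latter condition fails for large $z$.

Here we solve the model of [1] analytically. The main observation is that the entanglement spectrum is the set of singular values of an explicit momentum space kernel, which changes by finite rank under $z\to z+2$. The bounded part of the spectrum is therefore periodic in $z$, and the finitely many large modes can be recovered from a determinant. Our use of logarithmic variables goes back to Callan and Wilczek [6]. We control the non-smooth entropy function by singular value sums, as was done for fermions in [12].

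Section 2 sets up the model and the operator form of the correlator method. Section 3 states and derives the results, first for $d=1$ and then for $d\geq2$. Section 4 summarizes them and lists what remains open.

## 2 Correlator Method for the Lifshitz Scalar

### 2.1 The Theory on a Lattice

As in [1], we put the action $\frac12\int[\dot\phi^2-\sum_i(\partial_i^z\phi)^2]$ on the sites $\{1,\dots,N-1\}^d$ with Dirichlet walls. The normal modes are $\prod_i\sqrt{2/N}\sin k_ix_i$ with $k_i\in\frac\pi N\{1,\dots,N-1\}$. The frequencies and vacuum correlators are

$$\Omega(k)^2=\sum_{i=1}^d\Big|2\sin\frac{k_i}{2}\Big|^{2z},\qquad X=\langle\phi\phi\rangle=\tfrac12\Omega^{-1},\qquad P=\langle\pi\pi\rangle=\tfrac12\Omega .\tag{2.1}$$

These make sense for all real $z>0$. We write $s=z/2$.

Constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, never depend on $\ell$ or $N$. They may depend on $d$, on the Rényi index $n>0$ and, unless we say otherwise, on $z$.

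### 2.2 Operator Form of the Correlator Method

Let $Q$ project on the region $A$, and let $\nu_j^2$ be the eigenvalues of $X_AP_A$. Put $\zeta_j=(4\nu_j^2-1)^{1/2}$. The Rényi entropies are [13]

$$S^{(n)}=\sum_jh_n(\zeta_j),\qquad h_n(\zeta)=\frac{\log\big[(\nu+\frac12)^n-(\nu-\frac12)^n\big]}{n-1},\qquad \nu=\tfrac12\sqrt{1+\zeta^2}.\tag{2.2}$$

The EE is the limit $n\to1$, which is included in everything below. Note that $h_2=\frac12\log(1+\zeta^2)$, so $S^{(2)}=\frac12\log\det(4X_AP_A)$.

The operator $\Pi=\Omega^{1/2}Q\Omega^{-1/2}$ is idempotent, so it has the block form $\begin{pmatrix}1&B\\0&0\end{pmatrix}$. The nonzero eigenvalues of $\Pi\Pi^*$ are those of $4X_AP_A$, and also those of $1+BB^*$. Hence the nonzero singular values of

$$Z=\Pi-\Pi^*=\Omega^{1/2}Q\Omega^{-1/2}-\Omega^{-1/2}Q\Omega^{1/2}\tag{2.3}$$

are the nonzero $\zeta_j$, each taken twice, and $S^{(n)}=\frac12\operatorname{Tr}h_n(|Z|)$.

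We need to know which changes of $Z$ are harmless. Rotfel'd's inequality [14] states that

$$\operatorname{Tr}f(|K+E|)\le\operatorname{Tr}f(|K|)+\operatorname{Tr}f(|E|)$$

for compact $K,E$ and concave increasing $f$ with $f(0)=0$. Fix $0<p<\min(1,2n)$. In terms of the singular values $\sigma_j$ of $E$, define

$$[E]=\sum_j\frac{\sigma_j^p}{1+\sigma_j^p},\qquad \{E\}=\sum_j\log(1+\sigma_j^p),\qquad\|E\|_p^p=\sum_j\sigma_j^p .$$

All three are subadditive, and each grows by at most a constant factor when $E$ is multiplied by a bounded operator. Also $[E]\le\operatorname{rank}E$ and $[E]\le\{E\}\le\|E\|_p^p$.

Let $g_n=h_n-h_2$. Near $\zeta=0$, the $j$-th derivatives of $h_n$ and $g_n$ are $O(\zeta^{p-j})$ for $j\le2$. Near infinity, $g_n$ is analytic in $\zeta^{-2}$. So $g_n$ is bounded and of bounded variation. Moreover, $g_n+C\zeta^p/(1+\zeta^p)$ and $h_n+C\log(1+\zeta^p)$ are concave and increasing for large $C$. Writing $g_n$ and $h_n$ as differences of such functions, we get

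$$\big|\operatorname{Tr}g_n(|K+E|)-\operatorname{Tr}g_n(|K|)\big|\le C[E],\qquad \big|\operatorname{Tr}h_n(|K+E|)-\operatorname{Tr}h_n(|K|)\big|\le C\{E\}.\tag{2.4}$$

We call $E$ *negligible* if $[E]\le C$ with $C$ independent of $\ell$, $N$ and $z$.

## 3 Entanglement Measures in the Massless Theory

### 3.1 (1+1)-dimensions

We consider two intervals of $\ell$ sites:

- the *edge* interval $\{1,\dots,\ell\}$, which has $\mathcal N=1$ entangling point;
- the *centred* interval $|x-N/2|<\ell/2$ with $N-\ell$ odd, which has $\mathcal N=2$.

Let $\bar z\in[0,1]$ be the distance from $z$ to the nearest even integer, and define

$$\mathcal C_n(z)=\frac{z^2-\bar z^2}{8}+\frac1\pi\int_0^\infty h_n\big(\zeta_z(\xi)\big)\,d\xi,\qquad \zeta_z(\xi)^2=\frac{\sin^2\frac{\pi z}{2}}{\cos^2\frac{\pi z}{2}+\sinh^2\pi\xi}.\tag{3.1}$$

Our main result is that, for every $z>0$ and $n>0$, and uniformly in $z/2\le\ell\le N/2$,

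$$\boxed{\,S^{(n)}=\mathcal N\,\mathcal C_n(z)\log\ell+\frac12{\sum_j}'(z-1-2j)_+\,\log\frac N\ell+\frac\delta2\log\log\frac N\ell+O(1).\,}\tag{3.2}$$

The primed sum runs over odd $j\geq1$ for the edge interval and over all $j\ge0$ for the centred one. We set $\delta=1$ if $z=2j+1$ for one of these $j$, and $\delta=0$ otherwise.

For integer $z$ the integral in (3.1) is elementary:

$$\mathcal C_n(z)=\frac{z^2}{8}\quad(z\text{ even}),\qquad \mathcal C_n(z)=\frac{z^2-1}{8}+\frac1{12}\Big(1+\frac1n\Big)\quad(z\text{ odd}).\tag{3.3}$$

For the centred interval, (3.2) gives the known EE $\frac13\log\ell+\frac12\log\log(N/\ell)$ at $z=1$ and $\frac12\log(N\ell)$ at $z=2$, up to $O(1)$.

The derivation has two parts. We first show that for all $z>0$ and $1\le\ell\le N/2$,

$$S^{(n)}-S^{(2)}=\mathcal N\Big(\mathcal C_n(z)-\frac{z^2}{8}\Big)\log\ell+O(1+z),\tag{3.4}$$

with an implied constant that depends only on $n$. We then compute $S^{(2)}$.

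#### Reduction to a Single Cut

For the centred interval, reflection about $N/2$ splits the problem into an odd and an even sector, whose entropies add. Each sector is a half chain of length $R=N/2$, cut at distance $r=\ell/2$ from the centre. The edge interval is a single sector with $R=N$ and $r=\ell+\frac12$. Let $M$ be the number of sites of $A$ in the sector. An empty sector, which occurs only for $\ell=1$, is ignored.

Put $q=\sin\frac k2$ and $\bar q=\cos\frac k2$. On site $j=0,1,\dots$ of a sector, the modes are proportional to one of

$$\sin k(j+1),\qquad\sin k(j+\tfrac12),\qquad\cos k(j+\tfrac12),\qquad\cos kj .$$

Each equals $q^{a+1/2}\bar q^{\,b+1/2}$ times a polynomial of degree $j$ in $q^2$, where respectively

$$(a,b)=(\tfrac12,\tfrac12),\quad(\tfrac12,-\tfrac12),\quad(-\tfrac12,\tfrac12),\quad(-\tfrac12,-\tfrac12).$$

The allowed momenta, which we call nodes, are the points in $(0,\pi)$ of the lattice $\frac\pi R\mathbb Z$ if $a=\frac12$, and of $\frac\pi R(\mathbb Z+\frac12)$ if $a=-\frac12$. This lattice contains $\pi$ only when $b=\frac12$.

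Summing a geometric series, and using primes for functions of $k'$, we find

$$Q(k,k')=\frac1{2R}\left[\frac{\sin r(k-k')}{\sin\frac{k-k'}2}-2a\,\frac{\sin r(k+k')}{\sin\frac{k+k'}2}\right]=\frac1R\,\frac{\alpha\,q'\beta'-q\beta\,\alpha'}{q^2-q'^2}.$$

Here $(\alpha,\beta)=(\bar q\sin rk,\ \cos rk)$ for $a=\frac12$, and $(\alpha,\beta)=(\bar q\cos rk,\ -\sin rk)$ for $a=-\frac12$. Both functions are bounded by 1, and one of them is $O(rq)$.

By (2.3), $Z(k,k')=[(q/q')^s-(q'/q)^s]\,Q(k,k')$. With $q=e^{-x}$ and $q'=e^{-y}$ this becomes

$$Z=Y-Y^T,\qquad Y(k,k')=\frac{\alpha\,\kappa_s(x-y)\,\beta'}{R\sqrt{qq'}},\qquad \kappa_s(u)=e^{u/2}\,\frac{\sinh su}{\sinh u}.\tag{3.5}$$

The periodicity in $z$ comes from the identity

$$\kappa_s(u)=e^{(s-1/2)u}+\kappa_{s-1}(-u).\tag{3.6}$$

An exponential contributes rank one to $Y$. The reflection $u\to-u$ only exchanges $\alpha$ with $\beta$ and changes the sign of $Z$. Also $\kappa_{-s}=-\kappa_s$. So a change of rank at most $z+1$ replaces $\kappa_s$ by $\kappa=\kappa_t$ with $t=\bar z/2\in[0,\frac12]$. By (2.4), this changes $S^{(n)}-S^{(2)}=\frac12\operatorname{Tr}g_n(|Z|)$ by $O(1+z)$.

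#### Dependence on the Rényi Index

We assume $\epsilon=\frac12-t>0$ and keep all constants independent of $t$. The case $t=\frac12$ of (3.4) then follows by continuity in $z$ at fixed $\ell$ and $N$. We also assume $T=\lfloor\log r\rfloor\ge1$, since otherwise $M$ is bounded and (3.4) is trivial.

By (3.5) and (3.6), in the strip $|\operatorname{Im}u|\le3.1$,

$$\kappa(u)=e^{-\epsilon u}\,\mathbf 1_{\operatorname{Re}u>0}+O\big(e^{-|\operatorname{Re}u|/2}\big).\tag{3.7}$$

Cauchy's estimate then gives, for real $u$ and $j\geq1$,

$$|\kappa^{(j)}(u)|\le C\,j!\,3^{-j}w(u),\qquad w(u)=\epsilon e^{-\epsilon|u|}+e^{-|u|/2},\qquad\sum_{m\in\mathbb Z}w(m)\le C.$$

Divide the $x$ axis into shells $[m,m+1)$ with midpoints $x_m$. In each shell the nodes satisfy $\sum_k(Rq)^{-1}\le C$. Taylor expansion about the midpoints gives $Y=F_\alpha\mathsf KF_\beta^*$, where

$$F_\alpha e_{mi}=\frac{\alpha\,(x-x_m)^i}{\sqrt{Rq}}\,\mathbf 1_{[m,m+1)}(x),\qquad \mathsf K_{mi,m'j}=\frac{(-1)^j\kappa^{(i+j)}(m-m')}{i!\,j!},$$

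and $F_\beta$ is defined likewise. We have $\|F_\alpha e_{mi}\|,\|F_\beta e_{mi}\|\le C2^{-i}$. The entries of $\mathsf K$ with $i+j\ge1$ are at most $C(2/3)^{i+j}w(m-m')$, so they form a uniformly bounded operator. We use two facts, in which $1_m$ denotes the projector on the indices of shell $m$.

**(A)** *If $\sigma_j(E1_m)\le Ce^{-c(j+|m-m_0|)}$ for some $m_0$, then $E\mathsf K$ and $E\mathsf K^T$ are negligible.*

To see this, let $\mathsf K_0$ be the rank one matrix with entries $\kappa(m_0-m')$ for $i=j=0$ and zero otherwise. Since

$$\|\kappa(m-\cdot)-\kappa(m_0-\cdot)\|_{\ell^2}\le C|m-m_0|,$$

we have $\|1_m(\mathsf K-\mathsf K_0)\|\le C(1+|m-m_0|)$. Hence $[E\mathsf K]\le1+\sum_m\|E1_m(\mathsf K-\mathsf K_0)\|_p^p\le C$. The same argument applies to $\mathsf K^T$.

**(B)** *The corners $x\ge T>y$ and $y\geq T>x$ of $Y$ are negligible.*

The exponential in (3.7) has rank one on a corner. The remainder is analytic and $O(e^{-|m-m'|/2})$ on the unit discs about $x_m$ and $x_{m'}$. By Taylor expansion, its $(m,m')$ block has singular values at most $C2^{-j}e^{-|m-m'|/2}$. Their $p$-th powers have a bounded sum over the corner.

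*Step 1: removing the infrared shells.* Suppose that $\alpha=O(rq)$; the other case is symmetric. The part of $F_\alpha$ with $m\ge T$ satisfies the hypothesis of (A) with $m_0=T$, so it can be dropped. The part of $F_\beta$ with $m\ge T$ then contributes only a corner, which is negligible by (B). We are left with

$$F\mathcal KF^*,\qquad F=(F_\alpha,F_\beta)\big|_{m<T},\qquad\mathcal K=\begin{pmatrix}0&\mathsf K\\-\mathsf K^T&0\end{pmatrix}.$$

By polar decomposition, this operator has the same nonzero singular values as $G^{1/2}\mathcal KG^{1/2}$, where $G=F^*F=\bigoplus_{m<T}G_m$.

*Step 2: averaging the oscillations.* The entries of $G_m$ are sums over a shell of $(x-x_m)^{i+j}/(Rq)$ times $\alpha^2$, $\beta^2$ or $\alpha\beta$. The supremum and total variation of the first factor are $O(2^{-i-j}e^m/R)$. Since $r\le\frac34R$, partial sums of $e^{2irk}$ over the nodes are $O(R/r)$. Summation by parts therefore bounds the oscillating terms by $C2^{-i-j}e^{m-T}$.

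The non-oscillating parts of $\alpha^2$, $\beta^2$ and $\alpha\beta$ are $\frac12\bar q^2$, $\frac12$ and $0$. Their sums can be replaced by integrals with the same error. We then use $|dk|/q=2|dx|/\bar q$ and $\bar q=1+O(e^{-2m})$, and bound the shell $m=0$ trivially. This gives

$$\|G_m-G_m^0\|\le C(e^{-2m}+e^{m-T}),$$

where $G^0_m$ consists of two copies of the Gram matrix of the monomials $(x-x_m)^i$ in the measure $dx/\pi$ on the shell.

The difference $E_m=G_m^{1/2}-(G^0_m)^{1/2}$ has norm at most $\|G_m-G_m^0\|^{1/2}$. Its singular values are also at most $Ce^{-cj}$, because this holds for both square roots. Thus $E=\bigoplus E_m$ is a sum of two operators satisfying the hypothesis of (A), with $m_0=0$ and $m_0=T$. It follows that

$$G^{1/2}\mathcal KG^{1/2}-(G^0)^{1/2}\mathcal K(G^0)^{1/2}=E\mathcal KG^{1/2}+(G^0)^{1/2}\mathcal KE$$

is negligible. The nonzero singular values of $(G^0)^{1/2}\mathcal K(G^0)^{1/2}$ are those of the kernel $\kappa(x-y)/\pi$ on $L^2[0,T]$, each taken twice.

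*Step 3: closing the interval into a circle.* We replace $\kappa(x-y)$ by $\sum_{j\in\mathbb Z}\kappa(x-y+jT)$. The added terms are negligible by the argument for (B). Indeed, the exponentials from all $j\ge1$ combine into one operator of rank one, and

$$\sum_{j\ne0}\ \sum_{0\le m,m'<T}e^{-p|m-m'+jT|/2}\le C.$$

The periodic kernel is diagonalized by plane waves. The standard transform

$$\int_{\mathbb R} e^{i\xi u}\,\frac{\sinh tu}{\sinh u}\,du=\frac{\pi\sin\pi t}{\cos\pi t+\cosh\pi\xi},$$

continued to $\xi-\frac i2$, gives $|\hat\kappa(\xi)|/\pi=\zeta_z(\xi)$. So in each sector

$$S^{(n)}-S^{(2)}=\sum_{j\in\mathbb Z}g_n\big(\zeta_z(2\pi j/T)\big)+O(1+z)=\frac T\pi\int_0^\infty g_n(\zeta_z(\xi))\,d\xi+O(1+z).$$

The last step uses that $g_n$ has bounded variation and that $\zeta_z$ is monotone in $|\xi|$.

Finally, $\frac1\pi\int_0^\infty h_2(\zeta_z)\,d\xi=t^2/2=\bar z^2/8$. The integral vanishes at $t=0$, and its $t$ derivative is

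$$\int_0^\infty\frac{\sin2\pi t}{\cosh2\pi\xi+\cos2\pi t}\,d\xi=t.$$

Adding the $\mathcal N$ sectors proves (3.4).

#### The Second Rényi Entropy

We work in one sector. Bounded $R$ gives finitely many cases, so we take $R$ large, and then $M\le\frac23R$. Let $v=q^2$ and

$$H^R_M(\tau)=\det\Big[\frac\pi R\sum_k q^{2a+1}\bar q^{\,2b+1}v^{i+j+\tau}\Big]_{0\le i,j<M}.$$

Passing from sites to monomials in $v$ gives

$$e^{2S^{(2)}}=\frac{H_M^R(s)\,H_M^R(-s)}{H^R_M(0)^2}.\tag{3.8}$$

For $\tau>-a-1$, the sum tends to an integral with weight $v^{a+\tau}(1-v)^b$ as $R\to\infty$. Selberg's formula [15] evaluates the resulting determinant:

$$H^\infty_M(\tau)=\prod_{j=0}^{M-1}\frac{j!\;\Gamma(j+a+\tau+1)\,\Gamma(j+b+1)}{\Gamma(M+j+a+b+\tau+1)}.\tag{3.9}$$

By Stirling's formula,

$$\frac{H_M^\infty(\tau)}{H^\infty_M(0)}\asymp4^{-M\tau}M^{a\tau+\tau^2/2},\qquad\frac{H^\infty_{M-1}(0)}{H^\infty_M(0)}\asymp16^M.\tag{3.10}$$

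We must compare $H^R_M$ with $H^\infty_M$, and treat the infrared divergent range $\tau\le-a-1$.

*Sampling inequalities.* Let $f(k)=\bar q^{\,b+1/2}\,\mathsf p(v)$, where $\mathsf p$ is a real polynomial of degree less than $M$, and put $\rho=2\tau+2a+1$. Then $H_M^R(\tau)$ and $H_M^\infty(\tau)$ are the determinants of the quadratic forms

$$\mathcal G_R[f]=\frac\pi R\sum_kq^\rho f(k)^2,\qquad \mathcal G_\infty[f]=\int_0^\pi q^\rho f(k)^2\,dk .$$

The frequencies of $f$ lie in $[-\frac23R,\frac23R]$, and $f^2$ is even and $2\pi$-periodic. We claim that for every $D$,

$$|f(k)|^2\le C_D\,e^{\frac32R|\operatorname{Im}k|}\sum_{\text{nodes }k'}\frac{f(k')^2}{(1+R|k-k'|)^{D}},\qquad0\le\operatorname{Re}k\le\pi,\tag{3.11}$$

$$f(k)^2\le C_D\,R\int_{\pi/4R}^\pi\frac{f(k')^2\,dk'}{(1+R|k-k'|)^D},\qquad0\le k\le\pi .\tag{3.12}$$

Choose $\varphi$ whose Fourier transform is smooth, equals $\pi$ on $[-\frac23,\frac23]$, and vanishes outside $[-\frac34,\frac34]$. Then $|\varphi(u)|\le C_D(1+|u|)^{-D}e^{\frac34|\operatorname{Im}u|}$. By Poisson summation,

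$$f(k)=\sum_{k'}\varphi\big(R(k-k')\big)f(k')$$

on every lattice $\frac\pi R(\mathbb Z+\theta)$. Apply the Cauchy–Schwarz inequality and fold $k'$ into $[0,\pi]$. Averaging over $\theta\in[\frac14,\frac34]$ gives (3.12). This part needs only that $2R$ is an integer and $M\le\frac23R$.

The lattice containing the nodes gives (3.11), apart from possible terms at $k'=\pi$ and $k'=0$. The first vanishes, because then $b=\frac12$. For the second, take $\chi$ with $\chi(0)=1$ and with smooth Fourier transform supported in $(\frac23,1)$. Poisson summation gives $\sum_{k'\in\pi\mathbb Z/R}\chi(Rk')f(k')=0$. The nonzero points of $2\pi\mathbb Z$ carry total weight less than $\frac12$ for large $R$. Hence $f(0)^2\le C_D\sum_{\text{nodes}}(1+Rk')^{-D}f(k')^2$, which completes (3.11).

*The convergent range.* We show that

$$H_M^R(\tau)\asymp H^\infty_M(\tau)\qquad\text{for }\rho>-1.\tag{3.13}$$

Summing (3.12) over the nodes with weight $q^\rho/R$ gives $\mathcal G_R\le C\mathcal G_\infty$.

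Next put $k_*=\pi/4R$. The function $\sin^\rho(k/2)f(k)^2$ is analytic in $0<\operatorname{Re}k<2\pi$ and symmetric under $k\to2\pi-k$. The Abel–Plana formula on $[k_*,2\pi-k_*]$ gives

$$\mathcal G_R[f]-\mathcal G_\infty[f]=\int_\Gamma f(k)^2\,d\vartheta(k),\qquad|d\vartheta|\le C\Big|\sin\frac k2\Big|^\rho e^{-2R|\operatorname{Im}k|}\,|dk|,$$

where $\Gamma=[0,k_*]\cup(k_*+i\mathbb R)$. On $\Gamma$, (3.11) implies $|f(k)|^2\le CR^{\rho+1}e^{\frac32R|\operatorname{Im}k|}\,\mathcal G_R[f]$. Each form $f\mapsto f(k)^2$ has rank one. So the trace norm of $\mathcal G_R-\mathcal G_\infty$ relative to $\mathcal G_R$ is at most

$$CR^{\rho+1}\int_\Gamma\Big|\sin\frac k2\Big|^\rho e^{-R|\operatorname{Im}k|/2}\,|dk|\le C.$$

The eigenvalues $1+\varepsilon_j$ of $\mathcal G_R^{-1}\mathcal G_\infty$ thus obey $1+\varepsilon_j\ge c$ and $\sum|\varepsilon_j|\le C$. This proves (3.13).

*The divergent range.* Let $\rho=-1-2\gamma$ with $\gamma\ge0$. We show that

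$$\frac{H^R_M(\tau)}{H^R_{M-1}(\tau+2)}=\min_{f(0)=1}\mathcal G_R[f]\asymp\begin{cases}R^{2\gamma},&\gamma>0,\\ \log(R/M),&\gamma=0.\end{cases}\tag{3.14}$$

The equality is the Schur complement formula. For $\gamma>0$, the choice $\mathsf p=1$ gives the upper bound, and (3.11) at $k=0$ gives the lower bound.

For $\gamma=0$, take $\mathsf p=\sin((M-\frac12)k)/((2M-1)q)$. Since $|\mathsf p|\le\min(1,1/(Mq))$, this gives the upper bound. For the lower bound, apply (3.12) at $k=0$, first with $R$ itself and then with $R$ replaced by each power of two in $[\frac32M,R]$. Adding these inequalities gives

$$\log\frac RM\le C\int_{\pi/4R}^\pi f(k)^2\,\frac{dk}{k}.$$

By (3.11), the right side is at most $C\mathcal G_R[f]$.

*Assembling the pieces.* Let $\gamma_i=s-a-1-2i$, and let $J$ be the number of $i\ge0$ with $\gamma_i\ge0$. The condition $\ell\ge z/2$ ensures $M\geq J$. Applying (3.14) $J$ times and then (3.13), we obtain

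$$H^R_M(-s)\asymp H^\infty_{M-J}(2J-s)\;R^{2\sum_{i<J}\gamma_i}\,\big[\log(R/M)\big]^{\delta'},$$

where $\delta'=1$ if some $\gamma_i$ vanishes and $\delta'=0$ otherwise. Insert this into (3.8), and use (3.10) together with $2\sum_{i<J}\gamma_i=2J(s-a-J)$. The powers of $4^M$ cancel, and

$$S^{(2)}=\frac{z^2}{8}\log M+\sum_{i<J}\gamma_i\,\log\frac RM+\frac{\delta'}2\log\log\frac RM+O(1).\tag{3.15}$$

Now $\gamma_i=\frac12(z-1-2j)$ with $j=2i+a+\frac12$. Thus $j$ is odd for $a=\frac12$ and even for $a=-\frac12$. Summing (3.15) over the sectors and adding (3.4) proves (3.2).

#### Large Dynamical Exponent and the Volume Law

The volume law seen in [1] belongs to the opposite regime, $\ell\ll z$. For the edge interval, with an error uniform in $z>0$ and $\ell\le N/2$, we claim that

$$S^{(n)}=\frac z2\sum_{m=1}^\ell\log\cot\frac{\pi m}{2N}+O\Big(\ell^2\log\frac N\ell\Big).\tag{3.16}$$

Since $g_n$ is bounded, $|S^{(n)}-S^{(2)}|\le C\ell$, so it suffices to treat $n=2$. By the Cauchy–Binet formula,

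$$\det(\Omega^{\pm1})_A=\sum_I\mathcal P_I\prod_{k\in I}\Omega(k)^{\pm1}.$$

Here $I$ runs over sets of $\ell$ momenta. The $\mathcal P_I$ are squared minors of the orthogonal mode matrix, and they sum to one.

The largest products come from the $\ell$ highest momenta for the upper sign, and from the $\ell$ lowest for the lower sign. These two sets have the same weight $\mathcal P_0$, by the symmetry $k\to\pi-k$. Therefore $S^{(2)}$ lies between the main term of (3.16) and that term plus $\log\mathcal P_0$. With $k_m=\pi m/N$, the Vandermonde formula and $\sin u\ge2u/\pi$ give

$$\mathcal P_0=\prod_{m\le\ell}\frac2N\sin^2k_m\prod_{m<m'\le\ell}(2\cos k_m-2\cos k_{m'})^2\ \ge\ \Big(\frac2N\Big)^{2\ell^2+\ell}\prod_{m\le\ell}\big[(2m-1)!\big]^2 .$$

So $-\log\mathcal P_0\le C\ell^2\log(N/\ell)$, which proves (3.16).

For $1\ll\ell\ll\min(z,N)$, the result is $S^{(n)}\simeq\frac z2\,\ell\log\frac{2eN}{\pi\ell}$. It is linear in $z$, and extensive up to a logarithm.

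### 3.2 (2+1) and Higher Dimensions

Let $d\ge2$ and let $z$ be a positive integer. Let $A$ consist of the sites in a convex region, such as a disk, contained in a centred cube of side $\ell\le N/2$. We show that for large $N$,

$$c\,|\partial A|\le S^{(n)}\le C\,(\ell^{d-1}+\log N),\tag{3.17}$$

where $|\partial A|$ counts the bonds leaving $A$. When $A$ is the cube itself, we show that

$$S^{(n)}=2d\,\mathfrak s_n(z)\,\ell^{d-1}+o(\ell^{d-1})+O(\log N),\qquad \mathfrak s_n(z)=\int\frac{d^{d-1}k_\perp}{(2\pi)^{d-1}}\,\tfrac12\operatorname{Tr}h_n\big(|Z(k_\perp)|\big).\tag{3.18}$$

Here $Z(k_\perp)$ is the operator (2.3) for a half line in the infinite chain with dispersion $\Omega(\cdot,k_\perp)$. Writing a hat for Fourier coefficients, we also show that

$$\mathfrak s_2(z)=\frac14\sum_{x\in\mathbb Z^d}|x_1|\,\big|\widehat{\log\Omega}(x)\big|^2,\qquad \lim_{z\to\infty}\frac{\mathfrak s_n(z)}{z^2}=\frac14\sum_{x\in\mathbb Z^d}|x_1|\,|\hat\Phi(x)|^2\in(0,\infty),\tag{3.19}$$

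where $\Phi(k)=\log\max_i|\sin(k_i/2)|$. The limit is the same for every $n$.

#### The Area Law

For the lower bound, write $Z=\Omega^{-1/2}[\Omega,Q]\Omega^{-1/2}$. Then $\sigma_j(Z)\ge\sigma_j([\Omega,Q])/\|\Omega\|$. The function $h_n$ is increasing and at least $c\zeta^2$ on bounded intervals, so $S^{(n)}\ge c\|[\Omega,Q]\|_2^2$. As $N\to\infty$, the nearest neighbour entries of $\Omega$ near $A$ tend to $\hat\Omega(e_1)$. This number is nonzero because $\Omega$ is strictly decreasing in $\cos k_1$. The lower bound follows.

For the upper bound, take $p$ so small that also $zp/2<1$, and write

$$Z=W-W^*,\qquad W=\Omega^{1/2}[Q,\Omega^{-1/2}].$$

The factor $\Omega^{1/2}$ is bounded. Use a smooth dyadic partition with the symmetries of the lattice to write $\Omega^{-1/2}=\sum_{L=1,2,4,\dots}\eta_L$, with $\eta_L$ supported on $|k|\asymp1/L$. Since $\Omega^2$ is a trigonometric polynomial vanishing only at $k=0$, where it is comparable to $|k|^{2z}$, we have $|\partial^{\mathbf j}\eta_L|\le C_{\mathbf j}L^{z/2+|\mathbf j|}$. Hence, for every $D$,

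$$|\partial^{\mathbf j}\hat\eta_L(x)|\le C_{\mathbf j,D}\,L^{z/2-d-|\mathbf j|}\,(1+|x|/L)^{-D}.$$

For $L=1$ only the case $\mathbf j=0$ is needed.

Let $L\le\ell$, and tile $\mathbb Z^d$ with cubes of side $L$. By piecewise Taylor approximation, the block of $\hat\eta_L(x-y)$ between two cubes at distance $\lambda L$ has singular values at most $C_DL^{z/2}(1+\lambda)^{-D}j^{-D}$.

The Dirichlet kernel is a signed sum of $\hat\eta_L$ over mirror images, and all images of a site outside $A$ lie outside $A$. So only pairs of cubes that meet $A$ and its complement, respectively, contribute to $[Q,\eta_L]$. By convexity, at most $C(1+\lambda)(\ell/L)^{d-1}$ cubes meet $A$ within distance $\lambda L$ of its complement. Therefore

$$\|[Q,\eta_L]\|_p^p\le C\,\ell^{d-1}L^{zp/2-(d-1)},\qquad L\le\ell.\tag{3.20}$$

The exponent of $L$ is negative, so these bounds are summable.

The remaining part $\eta_>=\sum_{L>\ell}\eta_L$ is supported on $|k|\le C/\ell$. Expand the normal modes in Taylor series about the centre of the cube. This writes $Q\eta_>$ as a sum of rank one operators, labelled by multi-indices $\mathbf j$, with norms at most

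$$\frac{C\,\ell^{|\mathbf j|+d/2}}{\mathbf j!}\Big(N^{-d}\sum_{|k|\le C/\ell}|k|^{2|\mathbf j|-z}\Big)^{1/2}.$$

For $|\mathbf j|\ge z/2$ this is at most $C^{|\mathbf j|+1}\ell^{z/2}/\mathbf j!$. For the finitely many other $\mathbf j$ it is at most $N^C$. Thus

$$\big\{[Q,\eta_>]\big\}\le C(\ell^{zp/2}+\log N).\tag{3.21}$$

Equations (2.4), (3.20) and (3.21) prove the upper bound in (3.17).

#### The Coefficient of the Area Law

Now let $A$ be the cube, and fix $\varepsilon>0$. We modify $W$ in three steps.

1. Drop the scales $L>L_0$, with $L_0$ large. The error is controlled by (3.20) and (3.21).
2. Replace the remaining smooth symbol by a partial sum $\eta$ of its Fourier series. The coefficients decay faster than any power, and the commutator of $Q$ with a shift by $x$ has rank $O(|x|\ell^{d-1})$.
3. Replace the continuous symbol $\Omega^{1/2}$ by a uniformly close trigonometric polynomial. The error is controlled by $\|[Q,\eta]\|_p^p=O(\ell^{d-1})$.

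We keep the lattice symmetries throughout. By (2.4), these choices can be made so that the entropy changes by at most $\varepsilon\ell^{d-1}+O(\ell^{zp/2}+\log N)$.

The resulting operator $Z'$ is bounded, has finite range, and is supported in a layer of fixed width around $\partial A$. Up to a bounded operator of rank $O(\ell^{d-2})$, it is a direct sum of $2d$ half space operators, each periodic with period $\ell$ along a face. Fourier transformation along the faces turns $\frac12\operatorname{Tr}h_n(|Z'|)$ into a Riemann sum. This gives (3.18) with $Z'(k_\perp)$ in place of $Z(k_\perp)$.

The same three steps make $\int\|Z(k_\perp)-Z'(k_\perp)\|_p^p\,dk_\perp$ arbitrarily small. Indeed, the one-dimensional form of (3.20) bounds $\|[Q,\eta_L(\cdot,k_\perp)]\|_p^p$ by $CL^{zp/2}$, and this commutator vanishes unless $|k_\perp|\le C/L$. Letting $\varepsilon\to0$ proves (3.18).

#### Dependence on the Dynamical Exponent

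For a half line, the $4\nu_j^2$ are the eigenvalues of the product of Toeplitz operators $T(\Omega)T(\Omega^{-1})$. For a smooth positive symbol, Widom's identity [16] reads

$$\det T(\Omega)T(\Omega^{-1})=\exp\sum_{j\ge1}j\,\big|\widehat{\log\Omega}(j)\big|^2.$$

Integrating over $k_\perp$ with Parseval's formula gives the first part of (3.19).

In the rest of this subsection, constants are independent of $z$, and $p$ again depends only on $n$. The function $\Delta=z^{-1}\log\Omega-\log2-\Phi$ is $O(1/z)$, and the $k_1$ derivatives of $\Delta$ and $\Phi$ are $O(1/|k|)$. At fixed $k_\perp$, therefore,

$$\sum_j|j|\,|\hat\Delta(j)|^2\le\|\Delta\|_2\,\|\partial_1\Delta\|_2\le Cz^{-1}|k_\perp|^{-1/2},$$

which is integrable in $k_\perp$. The same estimate shows that the sum for $\Phi$ is finite, and it is positive because $\Phi$ depends on $k_1$. This proves the limit in (3.19) for $n=2$.

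For other $n$ we use Zolotarev's approximation [17]. For $0<y_0<1$ and $0<\varepsilon\le\frac12$, there is a rational function of degree at most $C\log(2/y_0)\log(1/\varepsilon)$ that approximates $\sqrt y$ on $[y_0,1]$ with relative error $\varepsilon$.

Write $\Omega^2=\lambda^z+\mu^z$, where $\lambda=4\sin^2(k_1/2)\in[0,4]$ and $c|k_\perp|^2\le\mu\le4(d-1)$. The roots in $\lambda$ lie at distance at least $c\mu/z$ from $[0,4]$. So $\Omega^2$ is a product of at most $z$ positive factors of degree at most two, each varying by a ratio of at most $C(z/\mu)^2$. Approximate the square root of each factor. For $\varepsilon\le1$ this yields a positive rational function $\tilde\Omega(\lambda)$ with $|\log(\tilde\Omega/\Omega)|\le\varepsilon$ and degree

$$\mathcal D\le Cz\log(Cz/\mu)\log(2z/\varepsilon).$$

By Kronecker's theorem on Hankel matrices, $[\tilde\Omega,Q]$ has rank at most $2\mathcal D$. So at most $\mathcal D$ of the corresponding $\tilde\nu_j$ exceed $\frac12$. The min–max principle gives $\nu_j\le e^\varepsilon\tilde\nu_j$, and hence $\zeta_{\mathcal D+1}^2\le e^{2\varepsilon}-1$. Taking $\varepsilon=1,e^{-1},e^{-2},\dots$ in turn gives

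$$[Z(k_\perp)]\le Cz\log(2z)\log(Cz/\mu).$$

By (2.4), $|\mathfrak s_n-\mathfrak s_2|\le Cz\log^2(2z)$. This completes the proof of (3.19).

## 4 Conclusions and Discussions

We have derived the leading entanglement scaling of the massless lattice Lifshitz scalar for all Rényi indices. The main results are the following.

- In (1+1)-dimensions, (3.2) gives the entropy of edge and centred intervals up to a bounded term, for every real $z>0$. The dependence on $\ell$ is logarithmic, so the power law (1.2) fails for every fixed $z>1$.

- At fixed $N$, the coefficient of $\log\ell$ in the EE of a centred interval is $z^2/8$ for even $z$ and $(z^2-1)/8+1/3$ for odd $z$. The lattice vacuum therefore follows neither of the linear laws in [2, 4]. For $z<1$, the function $\zeta_z^2$ in (3.1) has the form fitted in [10] and supplies its exact parameters.

- The volume law found in [1] holds for an edge interval with $\ell\ll z$, up to a logarithm. Its coefficient is given by (3.16) and depends on the size of the whole system.

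- For $d\ge2$ and integer $z$, the area law holds apart from an infrared term of order at most $\log N$. This excludes (1.2) as the leading term for $z>1$. A large dynamical exponent shows up instead in the area coefficient, which grows like $z^2$.

Several questions remain open. We have not determined the constant term in (3.2), nor the corner terms in (2+1)-dimensions. Our proof for $d\geq2$ uses the smoothness of $\Omega^2$ and does not cover non-integer $z$. Finally, the identity (3.6) is special to the massless dispersion, so the massive crossover will need a further idea.

## References

[1] M. R. Mohammadi Mozaffar and A. Mollabashi, JHEP 07 (2017) 120, arXiv:1705.00483.

[2] T. He, J. M. Magán and S. Vandoren, SciPost Phys. 3 (2017) 034, arXiv:1705.01147.

[3] S. A. Gentle and S. Vandoren, arXiv:1711.11509.

[4] J. K. Basak, A. Chakraborty, C.-S. Chu, D. Giataganas and H. Parihar, JHEP 05 (2024) 284, arXiv:2312.16284.

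[5] *Capacity of Entanglement in Lifshitz Theories*, arXiv:2505.08297; S. Khoshdooni, K. Babaei Velni and M. R. Mohammadi Mozaffar, arXiv:2612.21121.

[6] C. Callan and F. Wilczek, Phys. Lett. B 333 (1994) 55; P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002.

[7] X. Chen, E. Fradkin and W. Witczak-Krempa, J. Phys. A 50 (2017) 464002; C. Boudreault, C. Berthiere and W. Witczak-Krempa, arXiv:2110.04290.

[8] L. Hormozi, N. Bonesteel and K. Yang, *Entanglement Entropy in Critical Harmonic Chains with Even Dynamical Exponents*, APS March Meeting 2010, abstract W33.2.

[9] R. G. Unanyan and M. Fleischhauer, Phys. Rev. Lett. 95 (2005) 260604, arXiv:quant-ph/0506169.

[10] M. Ghasemi Nezhadhaghighi and M. A. Rajabpour, arXiv:1209.1883 and arXiv:1306.0982.

[11] M. Cramer, J. Eisert, M. B. Plenio and J. Dreißig, arXiv:quant-ph/0505092; J. Eisert, M. Cramer and M. B. Plenio, Rev. Mod. Phys. 82 (2010) 277, arXiv:0808.3773.

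[12] H. Leschke, A. V. Sobolev and W. Spitzer, Phys. Rev. Lett. 112 (2014) 160403, arXiv:1312.6828.

[13] I. Peschel, J. Phys. A 36 (2003) L205; H. Casini and M. Huerta, J. Phys. A 42 (2009) 504007.

[14] S. Yu. Rotfel'd, Funct. Anal. Appl. 1 (1967) 252; R. Bhatia, *Matrix Analysis*, Springer (1997), Section IV.2.

[15] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press (1999), Chapter 8.

[16] H. Widom, Adv. Math. 21 (1976) 1.

[17] N. I. Akhiezer, *Elements of the Theory of Elliptic Functions*, American Mathematical Society (1990), Chapter 9.
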